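\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathscr{L}^{1}_{1(p,1)}}
\newcommand{\LD}{\dot{\mathscr{L}}^{1}_{1(p,1)}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pf}{\noindent{\bf Proof}: }
\newcommand{\epf}{\hfill\rule{0.2cm}{0.2cm}\medskip}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{The Euler equations as an ordinary differential equation\\ in the critical generalized Campanato space}
\author{Claude}
\date{Autonomous unpublished manuscript}

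\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Chae and Wolf that the incompressible Euler equations in $\R^n$ are locally well-posed in the generalized Campanato space $\LL(\R^n)$, $1<p<\infty$. This space consists of Lipschitz functions which may grow linearly and need not be $C^1$. In Lagrangian variables every nonlinear term is a sum of Jacobian determinants, and on each ball a Jacobian is a constant plus the divergence of a small field. Combined with one linear div-curl estimate, this turns the Euler equations into a smooth ordinary differential equation in the space itself. Existence, uniqueness and the lower bound on the life span then follow from the Picard--Lindel\"of theorem.

\medskip
\noindent{\bf keywords:} Euler equations, generalized Campanato space, local well-posedness, Lagrangian variables
\end{abstract}

\tableofcontents

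\section{Introduction}

Fix $n\ge2$, and write $Q_T=\R^n\times(0,T)$ for $0<T<\infty$. The velocity $v$ and the pressure $\pi$ of an ideal incompressible fluid obey the Euler equations
\begin{equation}\label{euler}
\begin{cases}
\partial_t v+(v\cdot\nabla)v=-\nabla\pi&\text{in } Q_T,\\
\nabla\cdot v=0&\text{in } Q_T,
\end{cases}
\end{equation}
to which we add the initial condition
\begin{equation}\label{initial}
v(\cdot,0)=v_0\quad\text{in }\R^n .
\end{equation}
We refer to \cite{MB} for the classical theory. Near the Lipschitz threshold, the problem is locally well-posed in the Besov space $B^1_{\infty,1}$ \cite{PP} and ill-posed in $C^1$ and $C^{0,1}$ \cite{BL}. Chae and Wolf \cite{CW1} obtained local well-posedness in a generalized Campanato space lying between $B^1_{\infty,1}$ and $C^{0,1}$. Their argument rests on a theory of the transport equation developed in the companion paper \cite{CW2}. The purpose of this note is to prove their theorem directly, with no transport theory and no result taken from either paper.

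Since the velocity may grow linearly, the pressure has to be normalized at infinity. For instance, as observed in \cite{CW1}, fields of the form $v=a(t)(x_1,-x_2)$ solve \eqref{euler} in $\R^2$ with a quadratic pressure, and $a(0)$ does not determine $a(t)$.

\medskip
We now recall the setting of \cite{CW1}. Throughout, $1<p<\infty$, which is the range in which the pressure operator is constructed in \cite[Section 3]{CW1}. Let $\mathcal P_1$ be the space of affine functions. For a scalar or vector valued $f\in L^p_{loc}(\R^n)$ put
\[
\|f\|_{x,r}=|B(x,r)|^{-\frac1p}\|f\|_{L^p(B(x,r))},\qquad
\beta(f;x,r)=\frac1r\inf_{P\in\mathcal P_1}\|f-P\|_{x,r}.
\]
Thus $r\beta$ is the oscillation $\operatorname{osc}_{p,1}$ of \cite{CW1}. The space $\LL$ consists of all $f$ with
\[
[f]:=\sup_{x\in\R^n}\sum_{j\in\Z}\beta(f;x,2^j)<\infty,
\]
and carries the norm $[f]+\|f\|_{L^p(B(1))}$, where $B(r)=B(0,r)$.

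Let $\varphi\ge0$ be a radial mollifier supported in $B(1)$, and set $\varphi_r=r^{-n}\varphi(\cdot/r)$ and $f_r=f*\varphi_r$. We write $P^0_\infty(g)=\lim_{r\to\infty}g_r(0)$ when this limit exists. By Lemma \ref{lem:lip} below, each $f\in\LL$ is Lipschitz and $P^0_\infty(\nabla f)$ exists. The homogeneous space is
\[
\LD=\{f\in\LL\,|\,f(0)=0\},\qquad \|f\|_{\LD}=[f]+|P^0_\infty(\nabla f)|.
\]
The pressure is selected by the following statement from \cite{CW1}, which we reprove in Section 3.

\begin{thm}\label{thm:pressure}
Let $v\in\LL$ be a divergence free vector field. Exactly one gradient field $\nabla\pi\in\LD$ satisfies
\begin{equation}\label{pressure}
-\Delta\pi=\nabla\cdot\nabla\cdot(v\otimes v),\qquad
P^0_\infty(D^2\pi)=-\frac1nP^0_\infty\big(\nabla v:(\nabla v)^\top\big)I .
\end{equation}
\end{thm}

\begin{defin}
The field $\nabla\pi$ of Theorem \ref{thm:pressure} is denoted by $\nabla\Pi(v,v)$.
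\end{defin}

As is customary for such non-separable spaces, $f\in L^\infty(0,T;\LL)$ means that $f$ is measurable on $Q_T$ and the norm of $f(t)$ is essentially bounded; the same goes for $\LD$. Equations \eqref{euler} are understood in the sense of distributions. If $v,\nabla\pi\in L^\infty(0,T;\LL)$, they show that $v$ is locally Lipschitz on $\R^n\times[0,T]$. Then \eqref{euler} holds almost everywhere and \eqref{initial} has a pointwise meaning.

The two results below are Theorems 1 and 2 of \cite{CW1}. Here and later, $c$ denotes positive constants depending only on $n$ and $p$.

\begin{mainthm}[\bf Local well-posedness in $\LD$]\label{thm1}
Let $v_0\in\LD$ be divergence free. There is a time
\[
T_0\ge\frac1{c\|v_0\|_{\LD}}
\]
such that \eqref{euler}, \eqref{initial} has exactly one solution $v\in L^\infty(0,T_0;\LD)$ whose pressure $\pi\in L^\infty(0,T_0;L^2_{loc})$ satisfies $\nabla\pi\in L^\infty(0,T_0;\LD)$ and
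\begin{equation}\label{norm1}
\nabla\pi=\nabla\Pi(v,v).
\end{equation}
\end{mainthm}

\begin{mainthm}[\bf Local well-posedness in $\LL$]\label{thm2}
Let $v_0\in\LL$ be divergence free. There is a time
\[
T_0\ge\frac1{c\|v_0-v_0(0)\|_{\LD}}
\]
such that \eqref{euler}, \eqref{initial} has exactly one solution $v\in L^\infty(0,T_0;\LL)$ whose pressure $\pi\in L^\infty(0,T_0;L^2_{loc})$ satisfies $\nabla\pi\in L^\infty(0,T_0;\LL)$ and, for almost every $t$,
\begin{equation}\label{norm2}
\nabla\pi(\cdot,t)-\nabla\pi(0,t)=\nabla\Pi(v(t),v(t)),\qquad \nabla\pi(tv_0(0),t)=0 .
\end{equation}
\end{mainthm}

\begin{rem}
1. The idea of the proof is as follows. Let $\Phi$ be the flow of $v$. The acceleration $\ddot\Phi$ is determined by a linear div-curl system, which says that it is a gradient in Eulerian variables and that $\det\nabla\Phi$ stays constant. The terms of this system are sums of Jacobian determinants, and Lemma \ref{lem:jac} estimates all of them at once. At $\Phi=\id$ the system is invertible by Theorem \ref{thm:divcurl}, so it is invertible nearby. This gives an equation $\ddot\Phi=F(\Phi,\dot\Phi)$ with $F$ smooth.

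2. The proof in \cite{CW1} is Eulerian. It combines dyadic kernel estimates for the pressure, a Helmholtz projection, and the solvability theory and oscillation inequalities for the transport equation from \cite{CW2}. Moreover, the equation for the difference of two iterates contains a term of the form $((u_1-u_2)\cdot\nabla)v_2$, which is one derivative rougher than the solution. None of this is present here. Besides calculus for Lipschitz maps, we use only the Calder\'on--Zygmund inequality in $L^p$, basic properties of harmonic functions, and the Picard--Lindel\"of theorem. We do not discuss the further results of \cite{CW1} on $BMO$ data and on the blow-up criterion.
\end{rem}

\begin{rem}
Treating \eqref{euler} as a smooth ordinary differential equation for the flow is due to Ebin and Marsden \cite{EM}. See \cite{Sh,He} for analytic versions, and \cite{MT} for growing solutions in weighted Sobolev spaces. The closest precedent for our argument is the work of Frisch and Zheligovsky \cite{FZ,ZF}; see also \cite{CKV}. They solve Cauchy's div-curl system for $\Phi$, of which our system is a time-differentiated form, in spaces where the gradients form an algebra preserved by Calder\'on--Zygmund operators. We replace the algebra property by the divergence structure of Jacobians, a device familiar from \cite{Ba,CLMS}. The proof of Lemma \ref{lem:poisson} is Campanato's comparison with harmonic functions (see \cite{Gi}, and \cite{DK} for its use with Dini mean oscillation). Lemma \ref{lem:lip} is essentially contained in \cite{CW2}. What we add is the observation that these tools fit together in $\LL$, with the condition at infinity built into the div-curl operator.
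\end{rem}

\section{Notations and preliminary lemmas}

We write $(\nabla u)_{ij}=\partial_ju_i$, use the operator norm for matrices, and denote the Lipschitz constant of $f$ by $\Lip f$. Define
\[
P_{x,r}f(y)=f_r(x)+\nabla f_r(x)(y-x).
\]
The operator $P_{x,r}$ is linear, fixes $\mathcal P_1$, and satisfies $\|P_{x,r}f\|_{x,r}\le c\|f\|_{x,r}$. Since $\nabla f_r(x)$ is an average of $\nabla f$, we obtain
\begin{equation}\label{proj}
\|f-P_{x,r}f\|_{x,r}\le c\,r\beta(f;x,r),\qquad \Lip(P_{x,r}f)\le\Lip f .
\end{equation}
In particular, Minkowski's inequality gives
\begin{equation}\label{mink}
\beta\Big(\int g(s)\,ds;x,r\Big)\le c\int\beta(g(s);x,r)\,ds .
\end{equation}

\begin{lem}\label{lem:lip}
Every $f\in\LL$ is Lipschitz, the limit $f^\infty:=P^0_\infty(\nabla f)$ exists, and
\begin{equation}\label{asym}
f(x)=f^\infty x+o(|x|)\quad\text{as }|x|\to\infty .
\end{equation}
Moreover, $|f^\infty|\le\Lip f\le|f^\infty|+c[f]$ and $|f(0)|+\Lip f\le c\|f\|_{\LL}$.
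\end{lem}

\pf Let $|y-x|\le r$. The linear map $f\mapsto\nabla f_r(y)-\nabla f_{2r}(x)$ is bounded by $cr^{-1}\|f\|_{x,2r}$ and vanishes on $\mathcal P_1$. Hence
\[
|\nabla f_r(y)-\nabla f_{2r}(x)|\le c\beta(f;x,2r).
\]
Taking $y=x$, we see that $\nabla f_{2^j}(x)$ has a limit $A$ as $j\to+\infty$, and that $|\nabla f_{2^j}(x)-A|\le c[f]$ for all $j\in\Z$. Taking general $y$, we see that $A$ does not depend on $x$. Letting $j\to-\infty$ gives $\Lip f\le|A|+c[f]$, and clearly $|A|\le \Lip f$. The last inequality of the lemma follows from $|A|\le|\nabla f_1(0)|+c[f]$ and $|f(0)|\le\|f\|_{0,1}+\Lip f$.

The functions $g^j(y)=2^{-j}(f(2^jy)-f(0))$ are uniformly Lipschitz and vanish at $0$. As $j\to+\infty$ we have $\beta(g^j;0,1)\to0$ and $(\nabla g^j*\varphi)(0)\to A$. So every uniform limit on $B(1)$ of a subsequence equals $Ay$. By the Arzel\`a--Ascoli theorem the whole sequence converges, that is, $f(x)=Ax+o(|x|)$. This in turn gives $\nabla f_r(0)=(f*\nabla\varphi_r)(0)\to A$ as $r\to\infty$. \epf

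From now on we write
\[
\|f\|=[f]+\Lip f,\qquad X=\LD(\R^n;\R^n).
\]
By Lemma \ref{lem:lip}, $\|\cdot\|$ is an equivalent norm on $X$. By Fatou's lemma it is lower semicontinuous under locally uniform convergence. Hence $X$ is a Banach space. Note that $\id\in X$.

\begin{lem}\label{lem:comp}
Let $\Phi:\R^n\to\R^n$ satisfy $\Lip(\Phi-\id)\le\frac12$. Then $\Phi$ is bijective, and for $\Psi\in\{\Phi,\Phi^{-1}\}$ and every Lipschitz $f$,
\begin{align}
\beta(f\circ\Psi;x,r)&\le c\beta(f;\Psi(x),2r)+\Lip f\;\beta(\Psi;x,r),\label{comp}\\
\beta(\Phi^{-1};\Phi(x),r)&\le c\beta(\Phi;x,2r).\label{inv}
\end{align}
If $f,\Phi\in X$ and $\|\Phi-\id\|\le\frac12$, then $\|f\circ\Psi\|\le c\|f\|$ and $(f\circ\Phi)^\infty=f^\infty\Phi^\infty$.
\end{lem}

\pf By the contraction principle $\Phi$ is bijective, and $\Lip\Psi\le2$ for both choices of $\Psi$. A change of variables therefore gives
\begin{equation}\label{cov}
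\|g\circ\Psi\|_{x,r}\le c\|g\|_{\Psi(x),2r}.
\end{equation}
With $P=P_{\Psi(x),2r}f$, write $f\circ\Psi=(f-P)\circ\Psi+P\circ\Psi$. Then \eqref{comp} follows from \eqref{cov} and \eqref{proj}.

Next let $P=P_{x,2r}\Phi$. By \eqref{proj} we have $\Lip(P-\id)\le\frac12$, so $P$ has an affine inverse with $\Lip P^{-1}\le2$. Thus $|\Phi^{-1}-P^{-1}|\le2|(P-\Phi)\circ\Phi^{-1}|$, and \eqref{inv} follows from \eqref{cov} and \eqref{proj}.

For the last assertion, sum \eqref{comp} and \eqref{inv} over $r=2^j$, and use \eqref{asym}. \epf

Compositions with time dependent maps are always taken at fixed time.

\begin{lem}\label{lem:newton}
Let $v$ be locally Lipschitz on $\R^n\times[0,T]$ with $\nabla v$ bounded, and let $\Phi$ be its flow, so that $\dot\Phi=v\circ\Phi$ and $\Phi(0)=\id$. Let $g\in L^\infty(0,T;\LL)$. Then $\partial_tv+(v\cdot\nabla)v=-g$ almost everywhere if and only if
\begin{equation}\label{newton}
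\dot\Phi(x,t)=v(x,0)-\int_0^tg(\Phi(x,s),s)\,ds\quad\text{for all }(x,t).
\end{equation}
\end{lem}

\pf The bijection $(x,t)\mapsto(\Phi(x,t),t)$ and its inverse are locally Lipschitz, so both preserve null sets. Hence $\dot\Phi$ is locally Lipschitz, and the chain rule gives $\ddot\Phi=(\partial_tv+(v\cdot\nabla)v)\circ\Phi$ almost everywhere. This proves the equivalence with \eqref{newton} for almost every $x$ and all $t$. Both sides of \eqref{newton} are continuous in $x$. \epf

\section{Calder\'on--Zygmund estimate involving Jacobians}

We measure the oscillation of a first order quantity by writing it as a constant plus a divergence.

\begin{defin}
For $g\in L^\infty(\R^n)$ let
\[
\gamma(g;x,r)=\frac1r\inf\big\{\|h\|_{x,r}\ \big|\ h\in L^p(B(x,r);\R^n),\ \ g-\nabla\cdot h\text{ is constant in }B(x,r)\big\},
\]
the divergence being taken in the sense of distributions. We denote by $Y$ the normed space of all $g\in L^\infty(\R^n)$ with
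\[
\|g\|_Y:=\|g\|_{L^\infty}+\sup_{x\in\R^n}\sum_{j\in\Z}\gamma(g;x,2^j)<\infty .
\]
For vectors and matrices, $\gamma$ and $\|\cdot\|_Y$ are summed over the entries.
\end{defin}

The next lemma is our only estimate for products.

\begin{lem}\label{lem:jac}
For scalar functions $f_1,\dots,f_n\in\LL$,
\[
\|\det(\nabla f_1,\dots,\nabla f_n)\|_Y\le c\|f_1\|\cdots\|f_n\| .
\]
The same bound holds for the Jacobian minors of any number $m\le n$ of functions.
\end{lem}

\pf The $L^\infty$ bound is clear. For Lipschitz functions $g_1,\dots,g_n$ and each $i$ we have
\[
\det(\nabla g_1,\dots,\nabla g_n)=\nabla\cdot(g_iC_i),\qquad|C_i|\le c\prod_{k\ne i}\Lip g_k,
\]
where $C_i$ is the vector of cofactors of $\nabla g_i$. For smooth functions this is Piola's identity $\nabla\cdot C_i=0$, and the general case follows by mollification.

Fix $x,r$ and let $P_i=P_{x,r}f_i$. By multilinearity,
\begin{multline*}
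\det(\nabla f_1,\dots,\nabla f_n)-\det(\nabla P_1,\dots,\nabla P_n)\\
=\sum_{i=1}^n\det\big(\nabla P_1,\dots,\nabla P_{i-1},\nabla(f_i-P_i),\nabla f_{i+1},\dots,\nabla f_n\big).
\end{multline*}
The second determinant on the left is constant. The right-hand side equals $\nabla\cdot h$ with $h=\sum_i(f_i-P_i)C_i$, where $|C_i|\le c\prod_{k\ne i}\Lip f_k$. By \eqref{proj},
\[
\gamma\big(\det(\nabla f_1,\dots,\nabla f_n);x,r\big)\le c\sum_{i=1}^n\beta(f_i;x,r)\prod_{k\ne i}\Lip f_k .
\]
Now sum over $r=2^j$. For minors, take $n-m$ of the functions to be coordinates. \epf

We recall the Calder\'on--Zygmund inequality \cite[Chapters II, III]{St}: the Fourier multipliers $R_{ik}$ with symbols $\xi_i\xi_k/|\xi|^2$ are bounded on $L^p(\R^n)$ for $1<p<\infty$. They satisfy $\Delta R_{ik}h=\partial_i\partial_kh$.

\begin{lem}\label{lem:poisson}
For every vector field $G\in Y$ there is $u\in\LL$ with $\Delta u=\nabla\cdot G$ and $[u]\le c\|G\|_Y$.
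\end{lem}

\pf 1. Let $K(y)=y/(n|B(1)|\,|y|^n)$ be the gradient of the fundamental solution of $\Delta$, and set
\[
u(x)=\int_{\R^n}\Big(K(x-y)-\mathbf 1_{\{|y|>1\}}\big(K(-y)+\nabla K(-y)x\big)\Big)\cdot G(y)\,dy .
\]
Let $|x|\le R$ with $R\ge2$. For $|y|>2R$ the kernel is bounded by $cR^2|y|^{-n-1}$. Over $|y|\le2R$ the absolute values of its three terms have integrals at most $cR$, $cR$ and $cR\log R$. Hence
\begin{equation}\label{growth}
|u|\le c\|G\|_{L^\infty}R\log R\quad\text{in }B(R).
\end{equation}
The subtracted terms are affine in $x$, so $\Delta u=\nabla\cdot G$.

2. Fix a ball $B=B(x,r)$, and let $h=(h_{ik})\in L^p(B)$ be such that each $G_i-\sum_k\partial_kh_{ik}$ is constant in $B$. Put $w=\sum_{i,k}R_{ik}(\mathbf 1_Bh_{ik})$. Then $\|w\|_{x,r}\le c\|h\|_{x,r}$, and $H=u-w$ is harmonic in $B$. The interior estimate, applied to $H-P$ with $P\in\mathcal P_1$, gives $|D^2H|\le cr^{-1}\beta(H;x,r)$ in $B(x,r/2)$. By Taylor's formula,
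\[
\beta(H;x,\theta r)\le c\,\theta\beta(H;x,r)\qquad\text{for }0<\theta\le\tfrac12 .
\]
Adding back $w$ and taking the infimum over $h$, we get
\[
\beta(u;x,\theta r)\le c\,\theta\beta(u;x,r)+c\,\theta^{-1-\frac np}\gamma(G;x,r).
\]
Fix $\theta=2^{-m}$ with $c\,\theta\le\frac12$. Then $\beta_j=\beta(u;x,2^j)$ and $\gamma_j=\gamma(G;x,2^j)$ satisfy
\[
\beta_j\le\tfrac12\beta_{j+m}+c\gamma_{j+m},\qquad j\in\Z .
\]
By \eqref{growth}, $\beta_j=O(j)$ as $j\to+\infty$. Iteration therefore yields $\beta_j\le c\sum_{k\ge1}2^{-k}\gamma_{j+km}$. Summing over $j$ gives $\sum_j\beta_j\le c\|G\|_Y$, uniformly in $x$. \epf

For a vector field $u$ and a matrix $A$ we set
\[
\curl u=\nabla u-(\nabla u)^\top,\qquad A^\circ=\tfrac12(A+A^\top)-\tfrac1n(\trace A)I .
\]
An antisymmetric matrix field $\Omega$ is called \emph{closed} if $\partial_k\Omega_{ij}+\partial_i\Omega_{jk}+\partial_j\Omega_{ki}=0$ for all $i,j,k$. Every curl is closed. Let $Z$ be the space of triples $(\Omega,\rho,S)$, where $\Omega\in Y$ is antisymmetric and closed, $\rho\in Y$ is a scalar, and $S$ is a constant symmetric matrix with zero trace. Its norm is $\|\Omega\|_Y+\|\rho\|_Y+|S|$.

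\begin{thm}\label{thm:divcurl}
The operator
\[
\DD:X\to Z,\qquad \DD u=\big(\curl u,\ \nabla\cdot u,\ (u^\infty)^\circ\big),
\]
is bounded and has a bounded inverse. In particular, $Z$ is a Banach space.
\end{thm}

\pf Boundedness is the case $m=1$ of Lemma \ref{lem:jac}. If $\DD u=0$, then $u$ is harmonic and Lipschitz with $u(0)=0$, so $u(x)=Ax$ by Liouville's theorem. Since $A=A^\top$, $\trace A=0$ and $A^\circ=0$, we get $u=0$.

Let $(\Omega,\rho,S)\in Z$. Lemma \ref{lem:poisson}, applied to the rows of $\Omega+\rho I$, gives a field $u$ with
\[
\Delta u_i=\sum_j\partial_j\Omega_{ij}+\partial_i\rho .
\]
Subtracting an affine map, we arrange that $u(0)=0$ and $u^\infty=0$. Then $\|u\|\le c(\|\Omega\|_Y+\|\rho\|_Y)$ by Lemma \ref{lem:lip}. As $\Omega$ is antisymmetric and closed,
\[
\Delta\nabla\cdot u=\Delta\rho,\qquad
\Delta(\partial_ku_i-\partial_iu_k)=\sum_j\partial_j(\partial_k\Omega_{ij}+\partial_i\Omega_{jk})=\Delta\Omega_{ik}.
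\]
So $\Omega_0=\Omega-\curl u$ and $\rho_0=\rho-\nabla\cdot u$ are bounded and harmonic, hence constant. The field
\[
u(x)+\big(\tfrac12\Omega_0+\tfrac1n\rho_0I+S\big)x
\]
is mapped by $\DD$ to $(\Omega,\rho,S)$, and its norm is at most $c\|(\Omega,\rho,S)\|_Z$. \epf

\noindent{\bf Proof of Theorem \ref{thm:pressure}}: Since $v$ is Lipschitz and divergence free,
\[
\nabla\cdot\nabla\cdot(v\otimes v)=\nabla v:(\nabla v)^\top=\sum_{i,j}(\partial_jv_i\,\partial_iv_j-\partial_iv_i\,\partial_jv_j),
\]
and this belongs to $Y$ by Lemma \ref{lem:jac}. A field $g\in X$ is the gradient of a solution of the Poisson equation in \eqref{pressure} exactly when $\curl g=0$ and $\nabla\cdot g=-\nabla v:(\nabla v)^\top$. In that case $g^\infty=P^0_\infty(\nabla g)$ is symmetric with trace $-P^0_\infty(\nabla v:(\nabla v)^\top)$. The second condition in \eqref{pressure} then says precisely that $(g^\infty)^\circ=0$. By Theorem \ref{thm:divcurl} there is exactly one such field, namely
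\begin{equation}\label{Pi}
\nabla\Pi(v,v)=-\DD^{-1}\big(0,\ \nabla v:(\nabla v)^\top,\ 0\big).
\end{equation}
\epf

\section{Proof of Theorem \ref{thm1}}

We first express the pressure force in Lagrangian variables. By Lemma \ref{lem:jac}, $J(\Phi)=\det\nabla\Phi$ is a continuous polynomial map from $X$ to $Y$. We denote its Fr\'echet derivatives by $J'$ and $J''$. Let $\|\Phi-\id\|<\frac12$ and $W=w\circ\Phi$ with $w\in X$. Then $\nabla W=(\nabla w\circ\Phi)\nabla\Phi$ almost everywhere, so $J(\Phi+sW)=J(\Phi)\det(I+s\nabla w\circ\Phi)$. Expanding in $s$ gives
\begin{equation}\label{J}
\begin{aligned}
J'(\Phi)W&=J(\Phi)\,(\nabla\cdot w)\circ\Phi,\\
J''(\Phi)(W,W)&=J(\Phi)\,\big((\nabla\cdot w)^2-\nabla w:(\nabla w)^\top\big)\circ\Phi .
\end{aligned}
\end{equation}

\begin{lem}\label{lem:F}
There are a ball $U=\{\Phi\in X\,|\,\|\Phi-\id\|<\delta\}$, with $\delta=\delta(n,p)\in(0,\frac12)$, and a smooth map $F:U\times X\to X$ with the following properties.
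\begin{itemize}
\item[(i)] $F(\Phi,V)$ is quadratic in $V$, and $F$ is bounded and Lipschitz on bounded subsets of $U\times X$.
\item[(ii)] $J'(\Phi)F(\Phi,V)+J''(\Phi)(V,V)=0$.
\item[(iii)] If $v\in X$ is divergence free, then $F(\Phi,v\circ\Phi)=-\nabla\Pi(v,v)\circ\Phi$.
\end{itemize}
\end{lem}

\pf For $\|\Phi-\id\|<\frac12$ and $W\in X$ define
\[
\DD_\Phi W=\Big((\nabla\Phi)^\top\nabla W-(\nabla W)^\top\nabla\Phi,\ \ J'(\Phi)W,\ \ \big(W^\infty(\Phi^\infty)^{-1}\big)^\circ\Big).
\]
The first component equals $\curl((\nabla\Phi)^\top W)$, as one sees by mollifying $\Phi$, so it is closed. Its entries are the sums of minors $\sum_k(\partial_i\Phi_k\partial_jW_k-\partial_j\Phi_k\partial_iW_k)$. By Lemma \ref{lem:jac}, the first two components are bounded multilinear expressions in $\Phi$ and $W$ with values in $Y$. The third depends smoothly on the matrix $\Phi^\infty$, which satisfies $|\Phi^\infty-I|<\frac12$. Hence $\Phi\mapsto\DD_\Phi$ is a smooth map into the bounded operators from $X$ to $Z$.

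Now $\DD_\id=\DD$ is invertible by Theorem \ref{thm:divcurl}. By the Neumann series, $\DD_\Phi^{-1}$ exists and is smooth in $\Phi$ near $\id$. We set
\[
F(\Phi,V)=-\DD_\Phi^{-1}\big(0,\ J''(\Phi)(V,V),\ 0\big).
\]
Thus $F(\Phi,V)=\mathcal B(\Phi)(V,V)$, where $\mathcal B$ is a smooth map into the bounded bilinear operators on $X$. Choose $\delta$ so small that $\mathcal B$ and $\mathcal B'$ are bounded on $U$. Then (i) holds, and (ii) holds by definition.

To prove (iii), let $w=-\nabla\Pi(v,v)$ and $V=v\circ\Phi$. By Lemma \ref{lem:comp}, \eqref{J} and \eqref{Pi},
\begin{align*}
\DD_\Phi(w\circ\Phi)&=\big((\nabla\Phi)^\top((\curl w)\circ\Phi)\nabla\Phi,\ \ J(\Phi)(\nabla\cdot w)\circ\Phi,\ \ (w^\infty)^\circ\big)\\
&=\big(0,\ J(\Phi)(\nabla v:(\nabla v)^\top)\circ\Phi,\ 0\big)=-\big(0,\ J''(\Phi)(V,V),\ 0\big).
\end{align*}
Hence $w\circ\Phi=F(\Phi,V)$. \epf

\noindent{\bf Proof of Theorem \ref{thm1}}: 1. \emph{Existence.} Consider in $X$ the initial value problem
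\begin{equation}\label{ode}
\ddot\Phi=F(\Phi,\dot\Phi),\qquad\Phi(0)=\id,\qquad\dot\Phi(0)=v_0 .
\end{equation}
If $\|v_0\|\le1$, then (i) and the Picard--Lindel\"of theorem give a solution $\Phi\in C^\infty([0,T_1];U)$ with $\|\dot\Phi\|\le2$, where $T_1=T_1(n,p)>0$. Since $F$ is quadratic in $V$, the equation is invariant under $\Phi(t)\mapsto\Phi(\lambda t)$. So for general $v_0\ne0$ we obtain a solution on $[0,T_0]$ with
\[
T_0=\frac{T_1}{\|v_0\|},\qquad\|\dot\Phi\|\le2\|v_0\|,\qquad\|\ddot\Phi\|\le c\|v_0\|^2 .
\]
For $v_0=0$ we take $\Phi=\id$ and any $T_0$.

Put $v=\dot\Phi\circ\Phi^{-1}$ and $g=-\ddot\Phi\circ\Phi^{-1}$. By Lemma \ref{lem:comp}, both are bounded in $X$. They are also locally Lipschitz in $(x,t)$, because $\Phi$, $\Phi^{-1}$, $\dot\Phi$ and $\ddot\Phi$ are. The flow of $v$ is $\Phi$, so Lemma \ref{lem:newton} gives
\[
\partial_tv+(v\cdot\nabla)v=-g,\qquad v(0)=v_0 .
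\]
By (ii), $\frac{d^2}{dt^2}J(\Phi)=0$, whence $J(\Phi(t))=1+t\,\nabla\cdot v_0=1$. Differentiating this identity and using \eqref{J}, we find $\nabla\cdot v=0$. Now (iii) shows that $g=\nabla\Pi(v,v)$. Thus $g=\nabla\pi$ for the continuous function $\pi(x,t)=\int_0^1g(sx,t)\cdot x\,ds$, and $(v,\pi)$ has all the required properties.

\medskip
2. \emph{Uniqueness.} Let $(v,\pi)$ be any solution on $[0,T]$ in the class of the theorem, with $\|v(t)\|\le M$ for almost every $t$. Since $v$ is continuous, $v(t)$ is a divergence free element of $X$ with $\|v(t)\|\le M$ for every $t$. Let $\Phi$ be the flow of $v$, so that
\begin{equation}\label{flow}
\Phi(t)=\id+\int_0^tv(s)\circ\Phi(s)\,ds .
\end{equation}
We claim that $\Phi$ solves \eqref{ode} on an interval $[0,\tau]$ whose length depends only on $M$, $n$ and $p$.

We have $\Phi(0,t)=0$ and $\Lip(\Phi(t)-\id)\le e^{Mt}-1$. Fix $x$ and $N$, and consider the continuous function $b(t)=\sum_{|j|\le N}\beta(\Phi(t);x,2^j)$. As long as $e^{Mt}-1\le\frac12$, we infer from \eqref{flow}, \eqref{mink} and \eqref{comp} that
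\[
b(t)\le cM\int_0^t(1+b(s))\,ds .
\]
By Gronwall's lemma $b(t)\le e^{cMt}-1$, uniformly in $x$ and $N$. Hence $\Phi(t)\in U$ for $0\le t\le\tau$, with $\tau=\tau(M,n,p)>0$.

On this interval $v\circ\Phi$ and $\nabla\pi\circ\Phi$ are essentially bounded in $X$, by Lemma \ref{lem:comp}. By \eqref{flow}, \eqref{newton} with $g=\nabla\pi$, and \eqref{mink}, the curves $\Phi$ and $\dot\Phi=v\circ\Phi$ are therefore Lipschitz with values in $X$. In view of \eqref{norm1} and (iii), identity \eqref{newton} reads
\[
\dot\Phi(t)=v_0+\int_0^tF(\Phi(s),\dot\Phi(s))\,ds .
\]
The integrands here and in \eqref{flow} are continuous with values in $X$. So both identities, known pointwise in $x$, hold in $X$. This proves the claim.

Since $F$ is locally Lipschitz, two solutions with the same initial value and a common bound $M$ have the same flow on $[0,\tau]$, and hence the same velocity. Repeating the argument from the times $\tau,2\tau,\dots$ covers $[0,T]$. \epf

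\begin{rem}
The proof also shows that the flow belongs to $C^\infty([0,T_0];X)$. Moreover, if $\|v_0\|,\|\tilde v_0\|\le R$, then (i), Gronwall's lemma and the scaling above show that the corresponding flows satisfy $\|\dot\Phi(t)-\dot{\tilde\Phi}(t)\|\le c\|v_0-\tilde v_0\|$ for $0\le t\le T_1/R$.
\end{rem}

\section{Proof of Theorem \ref{thm2}}

As in \cite{CW1}, we use a Galilean transformation. Let $a=v_0(0)$ and
\[
\tilde v(x,t)=v(x+ta,t)-a,\qquad\tilde\pi(x,t)=\pi(x+ta,t).
\]
This invertible transformation preserves \eqref{euler} and the class $v,\nabla\pi\in L^\infty(0,T_0;\LL)$, and it replaces $v_0$ by $v_0-a\in X$. By \eqref{asym}, translations do not change $f^\infty$. Hence \eqref{Pi} shows that, with $G=\nabla\Pi(v(t),v(t))$,
\[
\nabla\Pi(\tilde v(t),\tilde v(t))=G(\cdot+ta)-G(ta).
\]
Since $G(0)=0$, the two conditions in \eqref{norm2} together say that $\nabla\pi(\cdot,t)=G-G(ta)$. They are thus equivalent to $\nabla\tilde\pi=\nabla\Pi(\tilde v,\tilde v)$. Existence and the bound on $T_0$ now follow from Theorem \ref{thm1}.

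Uniqueness also follows from Theorem \ref{thm1}, once we know that every solution satisfying \eqref{norm2} has $\tilde v(0,t)=0$. Let $\xi$ be the trajectory of $\tilde v$ starting at the origin, so that $\xi(0)=\dot\xi(0)=0$. The field $\nabla\tilde\pi(\cdot,t)$ vanishes at the origin and has Lipschitz constant at most some $M$, for almost every $t$. By Lemma \ref{lem:newton},
\[
|\dot\xi(t)|\le M\int_0^t|\xi(s)|\,ds .
\]
Gronwall's lemma gives $\xi\equiv0$, and therefore $\tilde v(0,t)=\dot\xi(t)=0$. \epf

\end{document}
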